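\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\ds}{\mathbf s}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Chirally cosmetic surgeries and pretzel knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all pairs of Dehn surgeries along a pretzel knot which are homeomorphic as unoriented three-manifolds. They are the opposite surgeries on amphichiral knots and the known pairs on $(2,n)$ torus knots.
\end{abstract}
\maketitle

\section{Introduction}

Let $K\subset S^3$ be a knot with mirror image $m(K)$, and let $S^3_r(K)$ be the result of Dehn surgery with slope $r\in\Q$. We write $\cong$ for orientation-preserving homeomorphism. Two slopes $r\neq r'$ are \emph{purely cosmetic} if $S^3_r(K)\cong S^3_{r'}(K)$, and \emph{chirally cosmetic} if $S^3_r(K)\cong -S^3_{r'}(K)$.

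Stipsicz and Szab\'o \cite{SS} proved that a nontrivial pretzel knot has no purely cosmetic slopes. For general knots this problem was reduced to the slopes $\pm2$ in \cite{DLM}, and a full solution is announced in \cite{OAI}; we use neither of these two papers. Chirally cosmetic slopes do occur:
\begin{itemize}
\item[(A)] if $K$ is amphichiral and $r'=-r$;
\item[(B)] if $K$ is the torus knot $T_{2,n}$ and $\{r,r'\}=\bigl\{\frac{2n^2k}{nk+1},\frac{2n^2k}{nk-1}\bigr\}$ with $k$ odd.
\end{itemize}
The Chirally Cosmetic Surgery Conjecture of Ichihara, Ito and Saito reads:

\begin{conj}[CCSC, {\cite[Conjecture 1]{IIS2}}]
Every chirally cosmetic pair on a nontrivial knot is as in {\rm (A)} or {\rm (B)}.
\end{conj}

It is known for torus knots and alternating knots of genus one \cite{IIS1}, for alternating pretzel knots with odd parameters \cite{Var}, for positive 2-bridge knots \cite{Ito2}, for special alternating knots with many twist regions \cite{Ito3}, and for hyperbolic knots with at most 15 crossings \cite{FPS}. In general, however, it is false: Ren \cite{Ren} constructed chiral hyperbolic knots with chirally cosmetic slopes $\pm\frac1q$.

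We prove the conjecture for all pretzel knots. This removes the orientation hypothesis from the theorem of Stipsicz and Szab\'o.

\begin{thm}\label{thm:main}
Let $K$ be a nontrivial pretzel knot and $r\ne r'$. The manifolds $S^3_r(K)$ and $S^3_{r'}(K)$ are homeomorphic, with no condition on orientations, if and only if {\rm (A)} or {\rm (B)} holds.
\end{thm}

Much of the proof applies to other knots. Recall the concordance invariant $V_0\geq0$ from knot Floer homology \cite{NW}.

\begin{thm}\label{thm:opposite}
Let $K$ be a nontrivial knot for which $V_0(K)=0$ or $V_0(m(K))=0$. If $r>0>r'$ are chirally cosmetic, then $r'=-r$ and $V_0(K)=V_0(m(K))=0$.
\end{thm}

\begin{thm}\label{thm:mont}
Let $K$ be a nontrivial alternating or Montesinos knot which is not a torus knot $T_{2,n}$.
\begin{enumerate}
\item If $r,r'$ are chirally cosmetic, then $r'=-r$ and $\tau(K)=0$. In particular, CCSC holds for all alternating knots of nonzero signature.
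\item If $K$ is a Montesinos knot with at least four rational tangles of denominator at least $3$, then it has no chirally cosmetic slopes. This includes all Montesinos knots of length at least five.
\end{enumerate}
\end{thm}

Part (1) proves parts (ii) and (iii) of \cite[Conjecture 2]{IIS2} for alternating and Montesinos knots. We do not settle the case $r'=-r$, $\tau=0$ for all knots in these two classes.

In the pretzel knot $P(a_1,\dots,a_n)$ the $i$th strand has $a_i$ half-twists. If its two strings are oriented in the same direction we call the strand \emph{parallel}; its crossings then have the sign of $a_i$. A strand is \emph{long} if $|a_i|\ge3$. A pretzel knot has one of three types:
\begin{itemize}
\item[I.] All parameters are odd, $n$ is odd, and no strand is parallel.
\item[II.] One parameter is even, $n$ is odd, and exactly the odd strands are parallel.
\item[III.] One parameter is even, $n$ is even, and all strands are parallel.
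\end{itemize}
We denote the even parameter by $L$, and the sum of the odd parameters by $S$. Parameters $\pm1$ can be moved freely, and $1$ cancels $-1$. We write $1^e$ for a string of such parameters with sum $e\in\Z$. We will use the standard isotopies
\begin{equation}\label{eq:iso}
\begin{aligned}
P(2,a_2,\dots,a_n)&=P(-2,a_2,\dots,a_n,1),& P(a,b)&=T_{2,a+b},\\
P(a,b,1)&=P(a+1,1^{-b-1}),& P(a,1^b)&=P(-b,1^{-a}).
\end{aligned}
\end{equation}
The 2-bridge knots
\begin{equation}\label{eq:amph}
P(2k,1^{2k})\qquad\text{and}\qquad P(k,-k-1,1,1)
\end{equation}
have continued fractions $[2k,2k]$ and $[k,1,1,k]$, and are amphichiral.

Section~\ref{sec:obs} contains the obstructions that we take from Floer homology and quantum topology. In Section~\ref{sec:d} we prove Theorem~\ref{thm:opposite} using correction terms, and in Section~\ref{sec:L} we treat slopes of equal sign. This leaves the pairs $\{r,-r\}$. Knots with at least four long strands are handled in Section~\ref{sec:many} by incompressible surfaces. The others are handled in Section~\ref{sec:few}, where the proof of Theorem~\ref{thm:main} is finished. The Appendix derives the formulae needed there.

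\section{Obstructions for chirally cosmetic surgeries}\label{sec:obs}

By first homology, cosmetic slopes are nonzero and have the same numerator $p>0$. We begin with two results on the rank of Heegaard Floer homology.

\begin{thm}[Ozsv\'ath--Szab\'o, {\cite[Theorem 1.5 and Proposition 9.6]{OSrat}}]\label{thm:OS}
Let $K$ be a nontrivial knot.
\begin{enumerate}
\item If $r,r'$ are chirally cosmetic and $rr'>0$, then $S^3_r(K)$ is an L-space.
\item If $\nu(K)\ge\nu(m(K))$, there are integers $a\ge0$, $b>0$ such that
\[
\dim\widehat{HF}(S^3_{\pm p/q}(K))=|p\mp qa|+qb
\]
for all coprime $p,q>0$.\qed
\end{enumerate}
\end{thm}

Recall that $V_0(K)=0$ implies $\tau(K)\le\nu(K)\le0$. So (2) applies when $V_0(m(K))=0$, and $V_0(K)=V_0(m(K))=0$ implies $\tau(K)=0$.

Write $\nabla_K=1+c_2z^2+c_4z^4+\cdots$ for the Conway polynomial. Let $J_N$ be the colored Jones polynomial, normalized to be $1$ on the unknot, so that $J_1=1$ and $J_2$ is the Jones polynomial. Its Melvin--Morton--Rozansky expansion (see \cite{Oh1}) has the form
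\[
J_N(K;e^h)=\sum_{0\le2j\le k}D_{j,k}N^{2j}h^k,\qquad
\sum_jD_{j,2j+1}x^{2j}=-\frac{\Theta_K(z)}{\nabla_K(z)^3},
\]
where $z=2\sinh(x/2)$ and $\Theta_K=2v_3z^2+\theta z^4+\cdots$ is a polynomial. For the right-handed trefoil $\Theta_K=2z^2+z^4$, so $v_3$ is four times the invariant with this name in \cite{Ito1,IIS2}. We put
\[
u(K)=960\bigl(3\theta-(2c_2+1)v_3\bigr).
\]
Both $v_3$ and $u$ change sign under mirroring. Ohtsuki's computation of the 2-loop polynomial of genus one pretzel knots \cite[Section 3]{Oh2} says that
\begin{equation}\label{eq:ohtsuki}
\Theta_K=v_3\Bigl(2z^2+\frac{2c_2+1}{3}z^4\Bigr)\quad\text{for }K=P(a_1,a_2,a_3)\text{ of type I}.
\end{equation}
In particular $u$ vanishes on these knots.

\begin{thm}[Ito, {\cite[Corollary 1.3]{Ito1}}]\label{thm:ito}
If $p/q$ and $p/q'$ are chirally cosmetic, $q+q'\ne0$ and $v_3\neq0$, then
\[
\frac p{q+q'}=\frac{7c_2^2-c_2-10c_4}{2v_3}.
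\]
\end{thm}

The first assertion below is a version of Ito's constraints of degree three and five \cite{Ito1}. We need one further term.

\begin{prop}\label{prop:zero}
If $r,-r$ are chirally cosmetic, then $v_3(K)=u(K)=0$. If moreover $\Theta_K=0$, then the coefficients of $h,h^3,h^5$ in $J_2(K;e^h)$ vanish.
\end{prop}

\begin{proof}
Let $r=p/q$. We use the surgery formula for the Ohtsuki series \cite[Section 3]{Roz}, \cite{BL}. Up to a nonzero factor independent of $K$, the series of $S^3_r(K)$ is obtained from
\[
\sinh(Nh/2)\sinh(Nh/2q)\,J_N(K;e^h)
\]
by substituting $(2j-1)!!\,(c/h)^j$ for $N^{2j}$, where $c\ne0$ depends only on $r$. Thus the monomial $N^{2j}h^k$ of $J_N$ contributes a series of order exactly $k-j+1$.

Mirroring replaces $h$ by $-h$ in $J_N$, and $S^3_r(K)\cong S^3_r(m(K))$. So the monomials with odd $k$ contribute zero in total. Also $\sum_jD_{j,k}=0$ for $k>0$, since $J_1=1$. The terms with $k-j=2$ give $D_{1,3}=0$, hence $D_{0,3}=0$. Those with $k-j=3$ then give $D_{2,5}=0$. Therefore $v_3=\theta=0$. If $\Theta_K=0$, then $D_{3,7}=0$, and the terms with $k-j=4$ give $D_{1,5}=0$, hence $D_{0,5}=0$.
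\end{proof}

\section{Correction terms and slopes of opposite sign}\label{sec:d}

\subsection{An identity in the group ring}
Let $p,q>0$ be coprime. There is an affine identification of the spin$^c$ structures on $S^3_{p/q}(K)$ with $\Z/p$ for which, by \cite[Proposition 1.6]{NW},
\[
d(S^3_{p/q}(K),i)=d_0(i)-2W(i),\qquad
W(i)=\max\{V_{\lfloor i/q\rfloor},V_{\lceil(p-i)/q\rceil}\}\qquad(0\le i<p).
\]
Here $d_0$ denotes the correction terms of $p/q$-surgery on the unknot. The numbers $V_j=V_j(K)$ vanish for large $j$, and $\epsilon_j=V_j-V_{j+1}$ is $0$ or $1$. The recursion of \cite[Proposition 4.8]{OSabs} gives the well-known formulae
\begin{equation}\label{eq:lens}
d_0(i+q)-d_0(i)=\frac{2i+1-p}{p}\quad(0\le i<p),\qquad \sum_id_0(i)=p\,\ds(q,p),
\end{equation}
where $\ds$ is the Dedekind sum. Define
\[
\Lambda(t)=1+\sum_{j\ge0,\ (2j+1)q<p}\epsilon_j\,(t^{j+1}-t^j-t^{-j}+t^{-j-1}).
\]
Let $g$ be its top degree and put $G=2g-1$. Then $qG<p$, and
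\[
t^g\Lambda(t)=(1-t)\sum_{j\in\cS}t^j
\]
for a set $\cS\subset\Z_{\ge0}$ containing $0$ and all integers greater than $G$. For an L-space knot and $p/q>2g(K)-1$, the polynomial $\Lambda$ is the Alexander polynomial.

The function $W$ is the sum, over all $j\geq 0$ with $\epsilon_j=1$, of the indicator functions of the images of $[-qj,qj+q-1]$ in $\Z/p$. Hence
\begin{equation}\label{eq:sumW}
2\sum_iW(i)\ge q\Lambda''(1).
\end{equation}
In $\Q[x]/(x^p-1)$ put $\Phi(x)=\sum_i d(S^3_{p/q}(K),i)x^i$, $\Omega=\sum_ix^i$ and $t=x^q$. The same description of $W$, together with \eqref{eq:lens}, gives
\begin{equation}\label{eq:Phi}
(1-x)(1-t)\Phi(x)=\tfrac2p\Omega-2t\Lambda(t).
\end{equation}

Write $[w]_t=1+t+\dots+t^{w-1}$, and let $\doteq$ denote equality up to multiplication by a power of $t$. The next lemma is modelled on the torsion identity used for lens space surgeries, as in \cite{Ras}. Correction terms were compared under affine maps in \cite{NZ}.

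\begin{lem}\label{lem:ring}
Suppose that $S^3_{p/q}(K)\cong\varepsilon S^3_{p/q'}(K')$ with $\varepsilon=\pm1$, $p\ge2$ and $q,q'>0$. Let $\Lambda,\tilde\Lambda$ be the polynomials of the two surgeries. There are integers $1\le v,w\le p/2$ with
\[
w^2qq'\equiv\varepsilon,\qquad v\equiv\pm wq'\pmod p,
\]
such that $[w]_t\,\Lambda(t)\doteq[w]_{t^v}\,\tilde\Lambda(t^v)$ in $\Z[t]/(t^p-1)$.
\end{lem}

\begin{proof}
The homeomorphism induces an affine bijection of $\Z/p$. So $\Phi(x)\doteq\varepsilon\tilde\Phi(y)$ for a generator $y$ of $\langle x\rangle$. Put $\tilde t=y^{q'}$, and write $y=t^w$ and $x=\tilde t^{\,w'}$ with $0<w,w'<p$. Then $ww'qq'\equiv1$ and $\tilde t=t^{wq'}$. Multiplying by $\frac12(1-x)(1-y)$ and using \eqref{eq:Phi}, we get
\[
\tfrac wp\Omega-[w]_t\Lambda(t)\doteq\varepsilon\bigl(\tfrac{w'}p\Omega-[w']_{\tilde t}\,\tilde\Lambda(\tilde t)\bigr).
\]
The fractional parts of the coefficients show that $w\equiv\varepsilon w'$. Replacing $w$ by $p-w$ multiplies the left side by $-t^{-w}$, and similarly on the right. We may therefore replace both $w$ and $w'$ by $\min(w,p-w)$ and drop $\varepsilon$. Finally, $[w]$ and $\tilde\Lambda$ are palindromic, so $\tilde t$ may be replaced by its inverse.
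\end{proof}

\subsection{Comparing denominators}

\begin{thm}\label{thm:denom}
Suppose that $V_0(K)>0=V_0(K')$ and $S^3_{p/q}(K)\cong S^3_{p/q'}(K')$, with $p,q,q'>0$. Then $q'>q$.
\end{thm}

\begin{proof}
Assume $q'\le q$. Summing the correction terms gives
\begin{equation}\label{eq:ded}
\ds(q,p)-\ds(q',p)=\frac2p\sum_iW(i)>0.
\end{equation}
So $p\ge3$ and $q'<q$. Apply Lemma~\ref{lem:ring}, with $\varepsilon=1$ and $\tilde\Lambda=1$.

\smallskip
\textbf{Step 1}: \emph{$G\ge1$, $q'\geq2$ and $q\ge5$.} If $\Lambda=1$, an interval of $w$ residues shares $w-1$ elements with its translate by $v$. This forces $v=1$ or $w=1$, that is, $q\equiv q'$ or $qq'\equiv1\pmod p$. Both contradict \eqref{eq:ded}. Hence $G\ge1$ and $p>q$.

By the Cauchy--Schwarz inequality $\ds(1,p)\ge\ds(q,p)$, so $q'\ne1$. It remains to exclude $(q,q')=(3,2),(4,2),(4,3)$. Since $qq'$ is an invertible square modulo $p$, in these cases we have $p\ge5$, $p\ge7$ and $p\equiv\pm1\pmod{12}$, respectively. Dedekind reciprocity then bounds $\ds(q',p)-\ds(q,p)$ from below by
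\[
\frac{(p-5)(p+1)}{72p},\qquad\frac{(p-7)(p+1)}{48p},\qquad\frac{(p-11)(p+1)}{144p},
\]
respectively. This again contradicts \eqref{eq:ded}.

\smallskip
\textbf{Step 2}: \emph{$\Lambda$ is the Alexander polynomial of $T_{v,w}$.} We have $p\ge5G+1$ and $1<q'<p-1$. Thus $v$ and $w$ are distinct units modulo $p$, and $v+w\le p-2$. The polynomial
\[
\Pi(t)=(1-t^v)(1-t^w)\sum_{j\in\cS}t^j\in\Z[t]
\]
has degree $G+v+w$. By Lemma~\ref{lem:ring} its reduction modulo $t^p-1$ is $\doteq1-t^{vw}$.

Suppose that $G+v+w\ge p$. Then $G\ge3$, since $G$ is odd. The number $\ell=\min(v,w)$ is at least $\frac{p+1}2-G\ge\frac32G+1$, so $\ell\ge G+3$. Hence $t^{\ell-1}$ and $t^{\ell-2}$ have coefficient $1$ in $\Pi$. They also have coefficient $1$ in the reduction, because $\ell-2+p>G+v+w$. This is a contradiction.

So $\deg\Pi<p$, and $\Pi=1-t^{G+v+w}$. Dividing by $1-t$ and setting $t=1$ gives $G=vw-v-w$. Therefore $v,w\ge2$ and
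\[
t^g\Lambda(t)=\frac{(1-t)(1-t^{vw})}{(1-t^v)(1-t^w)}.
\]
As this is a polynomial, $v$ and $w$ are coprime.

\smallskip
\textbf{Step 3}: \emph{The contradiction.} The congruences of Lemma~\ref{lem:ring} give
\[
vwq=kp+\eta,\qquad wq'\equiv\eta v\pmod p,
\]
with $k\ge1$ and $\eta=\pm1$. Since $w$ does not divide $v$, we have $wq'\ge p-v$. If $k=1$, this gives $w(q-1)\ge vwq-1-v$, which is false. So $k\ge2$. Now $k(qG+1)\le vwq+1$ yields $kG<vw$, that is, $\frac1v+\frac1w+\frac1k>1$. The three integers are pairwise coprime, so $\{v,w,k\}=\{2,3,5\}$.

Rademacher's reciprocity law \cite{Rad} states that for pairwise coprime positive integers $a,b,c$,
\[
\ds(b\bar c,a)+\ds(c\bar a,b)+\ds(a\bar b,c)=\frac{a^2+b^2+c^2}{12abc}-\frac14,
\]
where bars denote modular inverses. Applied to $(p,vw,1)$ and $(p,v,w)$, it gives
\[
\ds(q,p)-\ds(q',p)=\eta\frac{(v^2-1)(w^2-1)}{12pvw}+\ds(k,vw)-\ds(wk,v)-\ds(vk,w).
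\]
Since $\Lambda''(1)=(v^2-1)(w^2-1)/12$, it follows from \eqref{eq:sumW} and \eqref{eq:ded} that
\[
\ds(k,vw)-\ds(wk,v)-\ds(vk,w)\ge\frac{k(v^2-1)(w^2-1)}{12vw}.
\]
For $k=2,3,5$ the left side is $\frac2{15},-\frac15,-\frac13$, while the right side is $\frac{32}{15},\frac95,\frac53$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opposite}]
After mirroring, assume $V_0(m(K))=0$. Write $r=p/q$ and $r'=-p/q'$. Theorem~\ref{thm:OS}(2) gives
\[
p+q'(a+b)=|p-qa|+qb\le p+q(a+b),
\]
so $q'\le q$. Since $S^3_{p/q}(K)\cong S^3_{p/q'}(m(K))$, Theorem~\ref{thm:denom} shows that $V_0(K)=0$. We can now exchange $K$ and $m(K)$, and obtain $q\le q'$.
\end{proof}

The thickness of $K$ is the difference between the largest and the smallest value of $\delta=A-M$ on $\widehat{HFK}(K)$.

\begin{lem}\label{lem:thick}
If $K$ has thickness at most one, then $V_0(K)=0$ or $V_0(m(K))=0$.
\end{lem}

\begin{proof}
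After mirroring, all $\delta$-gradings are at most $0$. Take a reduced model of $CFK^\infty(K)$, with filtrations $i$ and $j$. The generator of its homology in degree $0$ is represented by a cycle $z_1$ in $\{i\le0\}$ and by a cycle $z_2$ in $\{j\le0\}$. Write $z_1+z_2=\partial y$. Basis elements of degree $1$ satisfy $i+j=1+\delta\le1$. So $y=y_1+y_2$ with $y_1$ in $\{i\le0\}$ and $y_2$ in $\{j\le0\}$. Then $z_1+\partial y_1=z_2+\partial y_2$ represents the generator in $\{i\le0,\,j\le0\}$, which means that $V_0(K)=0$.
\end{proof}

\section{Slopes of equal sign}\label{sec:L}

\begin{prop}\label{prop:Lspace}
For odd $G\ge9$, the knot $P(-2,3,G-2)$ has no chirally cosmetic pair of positive slopes.
\end{prop}

\begin{proof}
This is an L-space knot of genus $g=(G+1)/2\geq5$. Its Alexander polynomial satisfies
\[
(1+t)\,t^g\Delta(t)=B(t):=1-t^2+t^3+t^{G-1}-t^G+t^{G+2}.
\]
From this and Proposition~\ref{prop:formulae} below we get
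\[
c_2=\frac{G^2+15}8,\qquad c_4=\frac{G^4+86G^2-192G+105}{384},\qquad v_3=\frac{G^3+11G+60}{24}.
\]
Suppose that $p/q$ and $p/q'$ are chirally cosmetic, with $q>q'>0$. Theorem~\ref{thm:ito} becomes $p=(q+q')(G+10/v_3)$. So $v_3$ divides $10(q+q')$. As $v_3=37$ or $v_3\ge63$, we obtain
\[
p>(q+q')G\ge7G.
\]
Both surgeries therefore have $\Lambda=\Delta$, and
\[
\cS=\{0\}\cup\{3,5,\dots,G-2\}\cup\{G-1\}\cup\Z_{>G}.
\]

Take $v,w$ from Lemma~\ref{lem:ring} with $\varepsilon=-1$. Then $qv^2\equiv-q'\pmod p$. We claim:
\begin{itemize}
\item[$(*)$] A set $Z$ of residues in $[-G,G]$ which is invariant under multiplication by $v$ has no nonzero element.
\end{itemize}
Otherwise take $d\in Z$ of largest absolute value, and write $d\equiv v^2d'$ with $d'\in Z$. Then $p$ divides $qd+q'd'$, although $0<|qd+q'd'|\le(q+q')G<p$.

Let $e(j)=1_{\cS}(j)-1_{\cS}(j-w)$ be the coefficients of $[w]_t\,t^g\Delta(t)$. They are supported in $[0,G+w]\subset[0,p-1]$. By Lemma~\ref{lem:ring}, the function $e$ on $\Z/p$ is invariant under a map $\phi(j)=vj+c$. We now construct a set which violates $(*)$.

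Negative values of $e$ can occur only in $[w,G]$. If there are any, take $Z=\{j-j':e(j)>0>e(j')\}$. If there are none, then $\cS+w\subset\cS$, and $e$ is the indicator function of a set $E$ with $w$ elements. Since $w,w+3\in\cS$, either $w\in\{G-4,G-2,G-1\}$ or $w>G$.

If $w=G-4$ or $w=G-2$, then $E$ is symmetric about the integer $j_0=(G+w)/2$. Its elements add up to $wj_0$, and $w$ is a unit modulo $p$. So $\phi$ fixes $j_0$, and we take $Z=E-j_0$.

In the remaining cases consider $\rho(d)=|E\setminus(E+d)|$, computed in $\Z/p$. It satisfies $\rho(vd)=\rho(d)=\rho(-d)$. For $G<d\le p/2$ we claim that
\begin{equation}\label{eq:rho}
\rho(d)\ge g\quad\text{if }w=G-1,\qquad\rho(d)\ge g+1\quad\text{if }w>G.
\end{equation}
If $G+w+d\ge p$, then $\min(w,d)>\frac52G$. All integers strictly between $G$ and $\min(w,d)$ lie in $E\setminus(E+d)$, which suffices. If $G+w+d<p$, then $E\setminus(E+d)$ contains every element of $\cS$ outside $(\cS+w)\cup(\cS+d)$. For $w=G-1$ these include the $g-1$ elements of $\cS\cap[0,G-2]$ and one of $G+1,G+3$. For $w>G$ they include the $g$ elements of $\cS\cap[0,G]$ and one of $G+1,G+2,G+3$. This proves \eqref{eq:rho}.

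On the other hand, $2\rho(2)$ is at most the sum of the absolute values of the coefficients of $(1-t^w)B(t)$. Hence $\rho(2)\le6$, and $\rho(2)\le4$ if $w=G-1$. So we can take $Z=\{d:\rho(d)=\rho(2)\}$, unless $g=5$ and $w>G$. In that case
\[
(1-t^3)\sum_{j\in\cS}t^j=1+t^5-t^6+t^7+t^{12}
\]
gives $\rho(3)\le5$, and we take $Z=\{d:\rho(d)=\rho(3)\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mont}(1)]
Suppose that $rr'>0$; after mirroring, both slopes are positive. By Theorem~\ref{thm:OS}(1), $K$ is an L-space knot. The only alternating or Montesinos L-space knots are the $T_{2,n}$ and the $P(-2,3,k)$ with $k>0$ odd \cite{OSlens,LM,BM}. For $k\ge7$ apply Proposition~\ref{prop:Lspace}. For $k\le5$ these are torus knots, whose only chirally cosmetic pairs are those in (B) \cite[Corollary A.2]{IIS1}. Hence $rr'<0$.

Alternating knots have thickness zero \cite{OSalt}. Montesinos knots have Turaev genus at most one \cite{AK}, and hence thickness at most one \cite{Low}. (For pretzel knots this bound is also proved in \cite{SS}.) Lemma~\ref{lem:thick} and Theorem~\ref{thm:opposite} finish the proof.
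\end{proof}

\section{Knots with at least four long strands}\label{sec:many}

In this section $K=M(\beta_1/\alpha_1,\dots,\beta_n/\alpha_n)$ is a Montesinos knot with all $\alpha_i\ge2$ and at least four $\alpha_i\ge3$. A knot has at most one even $\alpha_i$, so the last condition always holds for $n\ge5$. The exterior $X$ is hyperbolic \cite{Oer}. The double branched cover is an aspherical Seifert space whose Euler number $\pm\sum\beta_i/\alpha_i$ is nonzero, because $\det K\neq0$. This has two standard consequences.

First, the cover has no orientation-reversing homeomorphism, so $K$ is not amphichiral. Second, every closed incompressible surface $F\subset X$ of genus two is joined to a meridian in $\partial X$ by an embedded annulus with interior disjoint from $F$ \cite{Oer}. Indeed, otherwise its preimage in the cover would be incompressible by the equivariant loop theorem, and hence horizontal.

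\subsection{Surfaces of small genus}
Let $F\subset X$ be an essential surface with nonempty, non-meridional boundary. Let $\#F$ be the minimal intersection number of $\partial F$ with a meridian. Hatcher and Oertel \cite{HO} describe $F$ by a system of edgepaths $\gamma_1,\dots,\gamma_n$, which determines its boundary slope. We recall the facts we need.

Their diagram has a vertex $\langle\beta/\alpha\rangle$ for each reduced fraction, including $1/0$. Farey neighbours are joined by straight edges of length one. Let $x$ be the function which equals the denominator at the vertices and is affine in the length along these edges. Where $x\geq1$ the horizontal coordinate is $1-1/x$, and $\langle\beta/\alpha\rangle$ has height $\beta/\alpha$. The path $\gamma_i$ either starts at $\langle\beta_i/\alpha_i\rangle$ and never increases $x$, or is constant at a point with height $\beta_i/\alpha_i$ and $x\ge\alpha_i$. All paths end at the same value of $x$. If $x\ge1$, the heights of their endpoints add up to zero. In this notation, the Euler characteristic computation of Ichihara and Mizushima \cite[Section 3]{IM} gives
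\begin{equation}\label{eq:chi}
\frac{-\chi(F)}{\#F}\ge(n-2)x+\sum_{\gamma_i\text{ nonconstant}}(|\gamma_i|-1)-\sum_{\gamma_i\text{ constant}}\frac x{\alpha_i}.
\end{equation}

\begin{lem}\label{lem:slope}
The surfaces as above with $-\chi(F)\le2\,\#F$ realize at most one boundary slope.
\end{lem}

\begin{proof}
If $x\le1$, then $|\gamma_i|\ge2-x$, so the right side of \eqref{eq:chi} is at least $n-2x$. If $x>1$, a nonconstant path has length at least $(\alpha_i-x)/(\alpha_i-1)$. So each path, constant or not, contributes at least $-(x-1)/(\alpha_i-1)$. The right side is then at least
\[
n-2+(x-1)\Bigl(n-2-\sum_i\frac1{\alpha_i-1}\Bigr)\ge n-2.
\]
Thus $-\chi(F)\le2\,\#F$ forces $n=4$ and equality throughout. Each $\gamma_i$ then lies in an edge joining $\langle\beta_i/\alpha_i\rangle$ to an integer vertex. There is at most one such edge, since $\alpha_i\ge3$. Moreover, either $x=1$, or all $\alpha_i=3$ and $1<x\le3$. When all $\alpha_i=3$, the sum of the heights along the four edges is an affine function of the horizontal coordinate, with value $\sum\beta_i/3\ne0$ at $x=3$. So it has at most one zero. In every case there is at most one such system of edgepaths.
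\end{proof}

\subsection{Recognizing the core of the surgery}

\begin{proof}[Proof of Theorem~\ref{thm:mont}(2)]
By part (1) we may suppose that $S^3_r(K)$ and $S^3_{-r}(K)$ are homeomorphic, where $r=p/q\ne0$ and $q>0$. Identify them with one manifold
\[
Y=X\cup N=X'\cup N'.
\]
Here $X'$ is a second copy of the exterior, and $N,N'$ are solid tori attached with slopes $r,-r$. Let $\mu\subset\partial X$ and $\mu'\subset\partial X'$ be the meridians of $K$. Exchanging $r$ and $-r$ if necessary, we may assume that $-r$ is not the slope of Lemma~\ref{lem:slope}.

Choose a Conway sphere which splits $K$ into two sums of consecutive rational tangles, each containing at least two with $\alpha_i\ge3$. Let $\Sigma\subset X$ be the corresponding four-holed sphere, and put
\[
C=N\cup(\Sigma\times[1,2]).
\]
The rest of $Y$ consists of the two tangle exteriors. Their boundaries $F_1,F_2$ have genus two. By Wu \cite[Section 3]{Wu}, a nontrivial sum of rational tangles has $\partial$-irreducible exterior, unless it has just two summands and one of them has denominator $2$. The manifold $C$ is a book of $I$-bundles whose four attaching annuli each wind $q$ times around $N$, so it is irreducible and $\partial$-irreducible. Hence $Y$ is irreducible, and $F_1,F_2$ are incompressible in $Y$.

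\smallskip
\textbf{Step 1}: \emph{We can assume $F_1\cup F_2\subset X'$.} Isotope $N'$ to meet $F_1\cup F_2$ in the least possible number of meridian disks. Suppose that $F_j$ contains $k>0$ of them. Then $k\ge2$, since $F_j$ separates. By minimality $F=F_j\cap X'$ is incompressible in $X'$. It is not an annulus, so it is also $\partial$-incompressible. But $-\chi(F)=k+2\le2kq=2\,\#F$, contrary to the choice of $-r$.

\smallskip
\textbf{Step 2}: \emph{$\mu'$ is isotopic to a curve in $\Sigma$.} Choose annuli $A_j\subset X'$ joining $F_j$ to $\mu'$, with interior disjoint from $F_j$. By incompressibility we may assume that $A_1\cap F_2$ and $A_2\cap F_1$ consist of essential circles of the annuli. If one of these intersections is nonempty, say $A_1\cap F_2$, then a subannulus lying in $C$ joins $\gamma=A_1\cap F_1$ to $F_2$. If both are empty, then $A_1\cup N'\cup A_2\subset C$. In either case the essential simple closed curve $\gamma=A_1\cap F_1$ is homotopic in $C$ into $F_2$.

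Consider the Bass--Serre tree of the splitting of $C$ along the four annuli. A vertex corresponding to $N$ has $4q$ cyclically ordered edges, and the adjacent pairs of edges belong alternately to lifts of $F_1$ and of $F_2$. Hence the subtrees determined by a lift of $F_1$ and a lift of $F_2$ have no line in common. The element $\gamma$ preserves two such subtrees. It is therefore elliptic, and fixes a vertex of the first. It follows that $\gamma$ is isotopic in $F_1$ to a curve in $\Sigma\times\{1\}$.

\smallskip
\textbf{Step 3}: \emph{This curve is $\mu$.} Perform surgery on $\gamma\subset Y$ with the framing given by $F_1$. The annulus $A_1$ identifies this framed curve with $\mu'$, framed by $\partial X'$. The result is therefore the connected sum of the fillings of $X'$ and of $N'$ along $\mu'$. Its first homology has order $q$.

Suppose that $\gamma$ is not boundary parallel in $\Sigma$. Then it bounds a disk in the Conway sphere which meets $K$ twice. In $S^3$ it is a $0$-framed unknot, with linking number $\lambda\in\{0,\pm2\}$ with $K$. The same homology group is then presented by $\left(\begin{smallmatrix}p&q\lambda\\ \lambda&0\end{smallmatrix}\right)$, so it is infinite or has order $4q$. This contradiction shows that $\mu$ and $\mu'$ are isotopic in $Y$.

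\smallskip
If $q=1$, these curves are isotopic to the cores of $N$ and $N'$. If $q>1$, their common exterior is the union of $X$ and a cable space, and also the union of $X'$ and a cable space; we then use uniqueness of the JSJ decomposition. In both cases $N$ is isotopic to $N'$. So a homeomorphism of $X$ takes $r$ to $-r$. It preserves the meridian \cite{GL} and the longitude up to sign, and hence reverses orientation. Then $K$ is amphichiral, a contradiction.
\end{proof}

\section{Pretzel knots with at most three long strands}\label{sec:few}

Here we follow the plan used for five-strand knots in \cite{SS}: first use $\tau$ to restrict the parameters, then apply finite type invariants. Sums and products over $a_i$ run over the odd parameters, unless stated otherwise. Put $b_i=a_i^2-1$ and
\[
u_0=14\sum_ia_ib_i(b_i-8)+50\sum_{i\ne j}a_ib_ib_j.
\]
For type I define $e_k$ by
\[
\sum_ke_ky^k=(1-y^2)^{(3-n)/2}\prod_i(1+a_iy).
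\]
The following formulae are proved in the Appendix.

\begin{prop}\label{prop:formulae}
For type I,
\[
48v_3=2S(1-S^2)+\sum b_i(3S-a_i),\qquad u=-30(11e_5+9Se_4).
\]
For type II,
\begin{align*}
48v_3&=\sum b_i(2a_i-3L)+3LS(L-S),\\
u&=u_0-150L\sum_{i<j}b_ib_j\\
&\quad+5L\sum b_i(-15S^2-8Sa_i+9a_i^2+27LS-18La_i+27).
\end{align*}
For type III,
\begin{align*}
48v_3&=\sum b_i(2a_i+3L)+L\bigl(3(L+S)^2-L^2+1\bigr),\\
u&=u_0+150L\sum_{i<j}b_ib_j+L(L^2-4)(14L^2+70LS+45S^2+11)\\
&\quad+5L\sum b_i(15S^2+8Sa_i-9a_i^2+42LS-14La_i+19L^2-34).
\end{align*}
\end{prop}

\begin{lem}\label{lem:tau}
Let $P$ be a pretzel knot with nonzero parameters and $\tau(P)=0$. Put $R=\sum(a_i-\sgn a_i)$. In type I, the numbers of positive and of negative parameters differ by one. If $L>0$, then $R\in\{0,2\}$ in type II, and $R\in\{-L,2-L\}$ in type III.
\end{lem}

\begin{proof}
The Kauffman states generate a complex computing $\widehat{HFK}$ \cite{OSalt}, so some state has $\delta=0$. As in \cite[Section 3]{SS}, a state singles out the strand, say the $j$th, which carries the marking of the top region. Every other strand has one marking in a region between two strands, and its other markings lie in bigons. Adding the local contributions gives
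\[
2\delta=\sum_{i\text{ parallel}}a_i-\sum_{i\ne j}\sgn a_i,
\]
where the even parameter is included in the sums. The claims follow.
\end{proof}

\begin{prop}\label{prop:few}
Suppose that $P$ has nonzero parameters and at most three long strands. If $r,-r$ are chirally cosmetic, then $P$ is the unknot or one of the amphichiral knots \eqref{eq:amph}.
\end{prop}

The proof occupies the next four subsections. By Theorem~\ref{thm:opposite}, Lemma~\ref{lem:thick} and Proposition~\ref{prop:zero}, we have $\tau=v_3=u=0$. We are free to replace $P$ by its mirror image.

\subsection{All parameters are odd}
After cancelling and mirroring, no parameter equals $-1$. So at most three are negative, and $n\le7$ by Lemma~\ref{lem:tau}. If $n=1$, the knot is trivial.

\textbf{Case $n=3$.} By \eqref{eq:ohtsuki} we have $\Theta_P=0$. With $D=t+1+t^{-1}$, the Kauffman bracket gives
\begin{equation}\label{eq:jones}
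(1+D)J_2(P;t^{-1})=1+D\Bigl(\sum_it^{S-a_i}-t^{S+1}-t^{S-1}\Bigr).
\end{equation}
By Proposition~\ref{prop:zero}, the five numbers
\[
S-a_1,\quad S-a_2,\quad S-a_3,\quad-S-1,\quad1-S
\]
have vanishing power sums of degrees $1$, $3$ and $5$. By Newton's identities their odd elementary symmetric functions vanish. So one of them is zero, and the others form two opposite pairs.

If $S=\pm1$, mirror so that $S=1$. Then some $a_i=-1$, and $P=P(-1,1-y,1+y)$ with $y$ even. By \eqref{eq:iso} this is the mirror image of $P(y,1^y)$. Otherwise we may assume $S=a_3$, so that $a_2=-a_1$. As $S\ne0$, the number $-S-1$ is opposite to $S\pm a_1$. Hence $a_1=\pm1$, and $P$ is trivial.

\textbf{Case $n=5$.} Now $P=P(a_1,a_2,a_3,1,1)$, and $e_4=e_5=2\prod_{i\le3}(1+a_i)$. Therefore
\[
u=-60(1+a_1)(1+a_2)(1+a_3)(9S+11)\ne0.
\]

\textbf{Case $n=7$.} Now $P=P(-1-y_1,-1-y_2,-1-y_3,1^4)$ with even $y_i\ge2$. In terms of the elementary symmetric functions $\sigma_k$ of the $y_i$, the equation $v_3=0$ reads
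\[
(\sigma_1-4)\sigma_2+\sigma_3=2\sigma_1(\sigma_1-2).
\]
Since $\sigma_2\ge4\sigma_1-12$ and $\sigma_3\ge4\sigma_1-16$, the left side is at least $4(\sigma_1-4)(\sigma_1-2)$. So $\sigma_1\le8$. The triple $(2,2,2)$ is not a solution. For $(2,2,4)$ we have $S=-7$, $e_4=16$ and $e_5=-48$, so $u\ne0$.

\subsection{Type II with at most two long odd strands}
Assume $L>0$; note that $S$ is even. Lemma~\ref{lem:tau} leaves three cases.

If there is no long odd strand, then $v_3=0$ gives $S=0$ or $S=L$. So $P$ is trivial or equals $P(L,1^L)$.

If the long odd parameters are $a$ and $-a$, put $b=a^2-1$. Then $v_3=0$ says that $LS=S^2+2b$. Substituting this, we get
\[
u=120Lb\,(S^2+4b+3)\ne0.
\]

Otherwise the long odd parameters are $1+x$ and $1-x$ with $x\ge2$ even, where for $x=2$ only the first is present. The equations $v_3=0$ and $u=0$ become
\begin{align*}
2x^2(L-2)&=LS(L-S),\\
2(x^2-4)(L-4)&=L(S-2)(9L-5S-18).
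\end{align*}
For $L=2$ they give $S\in\{0,2\}$ and $x=2$. Then $P$ is the unknot $P(2,3,-1)$, or it is $P(2,3,1^{-3})$, the mirror image of $P(2,-3,1,1)$. For $L\ge4$ we eliminate $x$ and get
\[
(2L-3)S^2-(4L^2-11L+8)S+9(L-2)^2=4\Bigl(L-6+\frac8L\Bigr).
\]
The left side is divisible by $4$, so $L=4$ or $L=8$. For $L=8$ the equation is $13S^2-176S+312=0$, which has no integer root. For $L=4$ it is $(S-2)(5S-18)=0$. Then $S=x=2$, and $P=P(4,3,-1)$ is the figure-eight knot $P(2,1,1)$.

\subsection{Type III with at most two long odd strands}
Assume $L>0$. Let $a,a'$ be the long odd parameters, using $-1$ in place of any that is missing. Put $\epsilon=L+a+a'$, and let $T=L+S$, an odd number. By Lemma~\ref{lem:tau}, either $aa'<0$ and $\epsilon\in\{0,2\}$, or $a,a'<0$ and $\epsilon\in\{-2,0\}$. The formula for $v_3$ can be rewritten as
\[
48v_3=2\epsilon^3-2\epsilon-6\epsilon aa'+3L(T^2-1-\epsilon^2).
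\]
\begin{itemize}
\item If $\epsilon=2$, then $48v_3\ge-12(a-1)(a'-1)>0$, a contradiction.
\item If $\epsilon=-2$, then $48v_3\ge12(a+1)(a'+1)\ge0$. The first inequality is strict unless $T=\pm1$.
\item If $\epsilon=0$, then $v_3=0$ gives $T=\pm1$. Substituting $L=-a-a'$ and $S=\pm1-L$ gives $u=-60L(a^2-1)(a'^2-1)$.
\end{itemize}
So $T=\pm1$, and we may assume that $a'=-1$ and $a=-L\pm1$. Then $P$ is the unknot $P(L,-L\pm1)$, or $P(L,-L-1,1,1)$, or the mirror image of $P(L-1,-L,1,1)$.

\subsection{One even parameter and three long odd strands}
Here $L=\pm2$. By \eqref{eq:iso} and mirroring, we may assume that $P$ has type II and $L=2$. Put
\[
f(y)=y^3-4y,\qquad\kappa(a)=3(a-2)(3a-5),\qquad\Psi=\sum f(a_i-1).
\]
Only the long strands contribute to $\Psi$. The equation $v_3=0$ says that $\Psi=3S(S-2)$, so $\Psi\ge0$. Using this equation, the formula for $u$ simplifies to
\begin{equation}\label{eq:three}
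-\frac u4=\sum f(a_i-1)\kappa(a_i)+20(S-1)\Psi.
\end{equation}
Since $R\in\{0,2\}$, both signs occur among the long parameters.

Suppose that they are $a,a',-c$ with $a,a',c\ge3$. Then $R\le2$ gives $c+1\ge(a-1)+(a'-1)$. Hence $f(c+1)>f(a-1)+f(a'-1)$, so $\Psi<0$. This is a contradiction.

Suppose that they are $a,-c,-c'$ with $a,c,c'\ge3$. Then $\Psi\ge0$ forces $c,c'\le a-4$. It follows that $a\ge7$, and that $\kappa(-c)$ and $\kappa(-c')$ are less than $\kappa(a)$. So the sum in \eqref{eq:three} is strictly greater than $\kappa(a)\Psi$. Also $3(S-1)^2=\Psi+3<(a-1)^3$, and therefore
\[
20|S-1|<12(a-1)^{3/2}<6(a-1)^2\le\kappa(a).
\]
Thus $u<0$. This contradiction completes the proof of Proposition~\ref{prop:few}.\qed

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The pairs in (A) and (B) give homeomorphic manifolds. Conversely, any homeomorphism between $S^3_r(K)$ and $S^3_{r'}(K)$ reverses orientation, by \cite{SS}. For $K=T_{2,n}$ we get (B) from \cite[Corollary A.2]{IIS1}. Any other pretzel knot is a Montesinos knot or an alternating connected sum, so $r'=-r$ by Theorem~\ref{thm:mont}(1). If all parameters are nonzero, Theorem~\ref{thm:mont}(2) shows that there are at most three long strands. Then $K$ is amphichiral by Proposition~\ref{prop:few}.

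Finally, let $L=0$, so that $K$ is a connected sum of $k\ge2$ nontrivial knots $T_{2,a_1},\dots,T_{2,a_k}$. The manifold $S^3_r(K)$ is the union of their exteriors and a filled composing space, whose fibers are meridians. The exteriors are exactly the JSJ pieces with one boundary component, with one exception: if $k=2$ and $r=2(a_1+a_2)$, the manifold is Seifert fibered. Since $S^3_r(K)\cong S^3_r(m(K))$, the exception would have to occur for both $K$ and $m(K)$, forcing $r=0$. Comparing the oriented JSJ pieces, we find that the multiset $\{a_i\}$ is invariant under negation. So $K$ is amphichiral.
\end{proof}

\section{Appendix: two finite type invariants of pretzel knots}

We prove Proposition~\ref{prop:formulae} by interpolation. Give $L$ and $S$ weight $1$, and give $\sum a_i^kb_i$ weight $k+2$.

\begin{lem}\label{lem:poly}
On the pretzel knots of a fixed type, $v_3$ and $u$ are polynomials in these quantities, of weight at most $3$ and $5$ respectively. The polynomials do not depend on $n$, and contain only monomials of odd weight.
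\end{lem}

\begin{proof}
Fix the color $N$. Read horizontally, a strand with parameter $a$ is an endomorphism of the tensor square of the $N$-dimensional representation. It acts on the $k$th irreducible summand by a scalar $f_k(a)$. Up to a framing factor, whose logarithm is $h$ times a linear form in $L$ and $S$, the invariant $J_N$ is a fixed linear combination of the products of the $f_k$ over all strands.

Each $f_k(a)$ is a linear combination of the $a$th powers of the braiding eigenvalues $\pm e^{ch}$, with coefficients regular at $h=0$. So for $a$ of fixed parity, its $h^j$-coefficient is a polynomial of degree at most $j$ in $a$. For odd $a$ we can write $f_k(a)=\pm\exp\sum_{j\ge1}\varphi_j(a)h^j$, with $\deg\varphi_j\le j$ and a sign independent of $a$. Since $f_k(1)f_k(-1)=1$, each $\varphi_j$ is a combination of $a$ and multiples of $a^2-1$.

Hence the $h^j$-coefficient of every $J_N$ is a polynomial of weight at most $j$. The same then holds for each $D_{i,j}$, which gives the bounds for $v_3$ and $u$. Both are odd under mirroring, so the monomials of even weight can be discarded.
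\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:formulae}]
We first consider $v_3$. In type I we may use $e_1=S,e_2,\dots,e_5$ as generators, of weights $1,\dots,5$. On three-strand knots $e_4=e_5=0$, while $e_1,e_2,e_3$ are algebraically independent. So $v_3$ is determined by the case $n=3$, where it is read off from \eqref{eq:jones}.

In types II and III, for $L=0$ the knot is the connected sum of the $T_{2,a_i}$, with $c_2=\sum b_i/8$ and $v_3=\sum a_ib_i/24$. Passing from $L$ to $L+2$ is a crossing change. Its oriented resolution has two unknotted components, with linking number $\lambda=S/2$ in type II and $\lambda=(S+L+1)/2$ in type III. The formulae follow by induction from the crossing change rules (cf.\ \cite[Section 2]{SS})
\[
c_2(K_+)-c_2(K_-)=\lambda,\qquad v_3(K_+)-v_3(K_-)=\tfrac12\bigl(c_2(K_+)+c_2(K_-)+\lambda^2\bigr).
\]

We turn to $u$. The 2-loop polynomial of torus knots \cite{Oh1} gives
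\[
u(T_{2,a})=14a(a^2-1)(a^2-9),\qquad u(T_{3,4})=165120,\qquad u(T_{3,5})=577920.
\]
Since $\Theta/\nabla^2$ is additive under connected sum, so is $u-9600c_2v_3$. This shows that $u=u_0$ when $L=0$.

\smallskip
\textbf{Type I.} By \eqref{eq:ohtsuki}, $u$ vanishes for $n=3$. It is therefore a linear combination of $e_5$ and $Se_4$. The knot $P(1^5)=T_{2,-5}$ shows that, for some constant $\eta$,
\[
u=(30\eta-1680)e_5-6\eta Se_4.
\]
In particular, for $a$ odd and $k$ even,
\begin{equation}\label{eq:double}
u(P(a,1^k))=-k(k^2-4)\bigl(14(k^2+5ak+4)+\eta(a^2-1)\bigr).
\end{equation}

\smallskip
\textbf{Type II.} By \eqref{eq:iso}, $P(L,1^S)$ is a three-strand knot of type I. So $u$ contains no monomial in $L$ and $S$ alone, and Lemma~\ref{lem:poly} gives
\begin{multline*}
u=u_0+k_8L\sum_{i<j}b_ib_j\\
+L\sum b_i(k_1S^2+k_2Sa_i+k_3a_i^2+k_4LS+k_5La_i+k_6L^2+k_7).
\end{multline*}
Compare this with \eqref{eq:double} for $P(L,a,1)=P(L+1,1^{-a-1})$. We find that for $S=a+1$ and $a_i=a$ the last bracket equals
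\[
(a+3)\bigl(\eta(L+2)-70(a+1)\bigr).
\]
The amphichiral knot $P(2,3,1^{-3})$ gives $9k_3+6k_5+4k_6+k_7=0$. These conditions yield
\[
(k_1,\dots,k_7)=(3\eta-210,\ 140-4\eta,\ \eta,\ 3\eta,\ -2\eta,\ 0,\ 3\eta).
\]
Finally, $P(-2,3,3)=T_{3,4}$ gives $6\eta+k_8=120$, and $P(-2,3,5)=T_{3,5}$ gives $7\eta+k_8=165$. So $\eta=45$ and $k_8=-150$. This proves the formulae for types I and II.

\smallskip
\textbf{Type III.} The monomials in $L$ and $S$ alone are given by \eqref{eq:double}, since $P(L,1^S)=P(-S,1^{-L})$. The rest of $u$ has the same shape as in type II, with new constants. The first isotopy in \eqref{eq:iso} determines its value at $L=2$ from type II. It gives $k_8=150$, and shows that the bracket is
\[
75S^2+40Sa_i-45a_i^2+210LS-70La_i+210+k_6(L^2-4).
\]
Comparing the coefficients of $L^3$ for $P(L,a)=T_{2,L+a}$ gives $k_6=95$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} T. Abe and K. Kishimoto, \emph{The dealternating number and the alternation number of a closed 3-braid}, J. Knot Theory Ramifications 19 (2010).

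\bibitem{BM} K. Baker and A. Moore, \emph{Montesinos knots, Hopf plumbings, and L-space surgeries}, J. Math. Soc. Japan 70 (2018).

\bibitem{BL} D. Bar-Natan and R. Lawrence, \emph{A rational surgery formula for the LMO invariant}, Israel J. Math. 140 (2004).

\bibitem{DLM} A. Daemi, T. Lidman and M. Miller Eismeier, \emph{Filtered instanton homology and cosmetic surgery}, arXiv:2410.21248.

\bibitem{FPS} D. Futer, J. Purcell and S. Schleimer, \emph{Excluding cosmetic surgeries on hyperbolic 3-manifolds}, J. Comput. Geom. (2025).

\bibitem{GL} C. Gordon and J. Luecke, \emph{Knots are determined by their complements}, J. Amer. Math. Soc. 2 (1989).

\bibitem{HO} A. Hatcher and U. Oertel, \emph{Boundary slopes for Montesinos knots}, Topology 28 (1989).

\bibitem{IIS1} K. Ichihara, T. Ito and T. Saito, \emph{Chirally cosmetic surgeries and Casson invariants}, arXiv:1707.00152.

\bibitem{IIS2} K. Ichihara, T. Ito and T. Saito, \emph{On constraints for knots to admit chirally cosmetic surgeries and their calculations}, arXiv:2112.04156.

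\bibitem{IM} K. Ichihara and S. Mizushima, \emph{Bounds on numerical boundary slopes for Montesinos knots}, Hiroshima Math. J. 37 (2007).

\bibitem{Ito1} T. Ito, \emph{On LMO invariant constraints for cosmetic surgery and other surgery problems for knots in $S^3$}, Comm. Anal. Geom. 28 (2020).

\bibitem{Ito2} T. Ito, \emph{A non-torus positive 2-bridge knot does not admit chirally cosmetic surgeries}, arXiv:2311.02829.

\bibitem{Ito3} T. Ito, \emph{Special alternating knots with sufficiently many twist regions have no chirally cosmetic surgeries}, arXiv:2301.09855.

\bibitem{LM} T. Lidman and A. Moore, \emph{Pretzel knots with L-space surgeries}, Michigan Math. J. 65 (2016).

\bibitem{Low} A. Lowrance, \emph{On knot Floer width and Turaev genus}, Algebr. Geom. Topol. 8 (2008).

\bibitem{NW} Y. Ni and Z. Wu, \emph{Cosmetic surgeries on knots in $S^3$}, J. Reine Angew. Math. 706 (2015).

\bibitem{NZ} Y. Ni and X. Zhang, \emph{Characterizing slopes for torus knots}, Algebr. Geom. Topol. 14 (2014).

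\bibitem{Oer} U. Oertel, \emph{Closed incompressible surfaces in complements of star links}, Pacific J. Math. 111 (1984).

\bibitem{Oh1} T. Ohtsuki, \emph{A cabling formula for the 2-loop polynomial of knots}, Publ. Res. Inst. Math. Sci. 40 (2004).

\bibitem{Oh2} T. Ohtsuki, \emph{On the 2-loop polynomial of knots}, Geom. Topol. 11 (2007).

\bibitem{OAI} OpenAI, \emph{Purely cosmetic surgery on knots in the three-sphere}, preprint, September 2026, github.com/openai/math.

\bibitem{OSabs} P. Ozsv\'ath and Z. Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. 173 (2003).

\bibitem{OSalt} P. Ozsv\'ath and Z. Szab\'o, \emph{Heegaard Floer homology and alternating knots}, Geom. Topol. 7 (2003).

\bibitem{OSlens} P. Ozsv\'ath and Z. Szab\'o, \emph{On knot Floer homology and lens space surgeries}, Topology 44 (2005).

\bibitem{OSrat} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and rational surgeries}, Algebr. Geom. Topol. 11 (2011).

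\bibitem{Rad} H. Rademacher, \emph{Generalization of the reciprocity formula for Dedekind sums}, Duke Math. J. 21 (1954).

\bibitem{Ras} J. Rasmussen, \emph{Lens space surgeries and L-space homology spheres}, arXiv:0710.2531.

\bibitem{Ren} Q. Ren, \emph{Families of cosmetic surgeries}, arXiv:2604.02672.

\bibitem{Roz} L. Rozansky, \emph{On $p$-adic convergence of perturbative invariants of some rational homology spheres}, arXiv:q-alg/9601015.

\bibitem{SS} A. Stipsicz and Z. Szab\'o, \emph{Purely cosmetic surgeries and pretzel knots}, Pacific J. Math. 313 (2021); arXiv:2006.06765.

\bibitem{Var} K. Varvarezos, \emph{Heegaard Floer homology and chirally cosmetic surgeries}, arXiv:2112.03144.

\bibitem{Wu} Y.-Q. Wu, \emph{Dehn surgery on arborescent knots}, J. Differential Geom. 43 (1996).

\end{thebibliography}

\end{document}
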